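# When the optimal curvature of a Markov chain equals its spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salez proved that the Ollivier–Ricci curvature of a monotone Markov chain, optimized over all metrics, equals its absolute spectral gap. We replace his sufficient condition by a necessary and sufficient one, valid for every finite chain, and extend his variational formula to all cases of equality. For strictly lazy or continuous-time chains without nontrivial lumpings, we obtain an exact converse: equality forces the chain to be monotone for some connected partial order. As applications, we prove equality for all mean-field spin-flip dynamics and for lamplighter chains over any reversible base. We show that paths and stars are the only graphs on which equality holds for all rates, and that on groups with generic rates it forces a reflection.

## 1. Introduction and results

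Let $P$ be a stochastic matrix with rows $P_x$ on a finite set $\Omega$, $|\Omega|\ge2$. We assume neither irreducibility nor reversibility. Let $\lambda_\star$ be the spectral radius of $P$ on functions modulo constants, and let $\gamma_\star=1-\lambda_\star$. For a metric $\rho$ with Wasserstein distance $W_\rho$, Ollivier's curvature [2] and the optimal curvature are
$$\kappa(\rho)=1-\max_{x\ne y}\frac{W_\rho(P_x,P_y)}{\rho(x,y)},\qquad \kappa_\star=\sup_\rho\kappa(\rho).$$
Always $\kappa_\star\le\gamma_\star$. We call $P$ **sharp** if $\kappa_\star=\gamma_\star$, and **strictly lazy** if $P(x,x)>1/2$ for all $x$.

### 1.1 Previous results

The best general result I know of is the following.

**Theorem (Salez [1]).** *Suppose that $P$ is irreducible and preserves the increasing functions of a connected partial order. Then*
$$\kappa_\star=\gamma_\star=1-\inf_f\max_{x\lhd y}\frac{Pf(y)-Pf(x)}{f(y)-f(x)},$$
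*where $f$ ranges over strictly increasing functions and $\lhd$ is the covering relation.*

Earlier, Burdzy and Kendall [3] studied *efficient* Markovian couplings, which coalesce at the rate of the spectral gap; see also [4]. Their guiding principle, supported by sufficient conditions on each side, is that order-preserving couplings are efficient while couplings that can transpose the two copies are not.

Völlering [5] constructed pseudometrics of constant curvature, for instance for strictly lazy chains, and showed that their zero sets are lumpings. For the fixed graph distance, the equality case has been studied in special classes of graphs [6, 7]. To my knowledge, no characterization of sharp chains was known.

### 1.2 The main theorem

For relations $R,S\subseteq\Omega^2$, write $R\to S$ if, for every $(x,y)\in R$, some coupling of $P_x$ and $P_y$ is supported on $S$. By Strassen's theorem [8], this is equivalent to
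$$P(x,A)\le P(y,S(A))\qquad\text{for all }(x,y)\in R,\ A\subseteq\Omega,\tag{1}$$
where $S(A)=\{v:(u,v)\in S\text{ for some }u\in A\}$.

Let $\Delta$ be the diagonal and $\langle R\rangle$ the equivalence relation generated by $R$. A partial order $R$ is *connected* if $\langle R\rangle=\Omega^2$. The chain is *monotone* for $R$ if $R\to R$, and *antimonotone* if $R\to R^{-1}$.

A **lumping** is an equivalence relation $\alpha$ with $\alpha\to\alpha$. Equivalently, $P$ preserves the space $F_\alpha$ of complex functions constant on $\alpha$-classes, and so induces a quotient chain. We call $P$ **simple** if its only lumpings are $\Delta$ and $\Omega^2$.

A **layer** is a pair of lumpings $\alpha\subsetneq\beta$. A *metric on the layer* is a function $d:\beta\to[0,\infty)$ that is a pseudometric on each $\beta$-class and vanishes exactly on $\alpha$. For $c:\beta\to[0,\infty)$ and $(x,y)\in\beta$, put
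$$T_\beta c(x,y)=\min\mathbb E\,c(X,Y),$$
where the minimum is over couplings of $P_x,P_y$ supported on $\beta$. Define
$$r(\alpha,\beta)=\inf\{\theta\ge0:\ T_\beta d\le\theta d\text{ for some metric $d$ on the layer}\},$$
and set $r(\alpha,\alpha)=0$.

We write $T=T_{\Omega^2}$ and $r_\star=r(\Delta,\Omega^2)=1-\kappa_\star$. More generally, $1-r(\beta,\Omega^2)$ is the optimal curvature of the quotient by $\beta$. A layer is a **bottleneck** if it contracts no faster than what lies below and above it:
$$r(\alpha,\beta)\ge\max\{r(\Delta,\alpha),\,r(\beta,\Omega^2)\}.$$

A layer is **$k$-monotone** if there are preorders $R_j$, $j\in\mathbb Z/k$, such that
$$R_j\cap R_j^{-1}=\alpha,\qquad \Big\langle\bigcup_jR_j\Big\rangle=\beta,\qquad R_j\to R_{j+1}.$$
A real function $f\in F_\alpha$ is *strictly $R_j$-increasing* if $f(x)<f(y)$ for all $(x,y)\in R_j\setminus\alpha$. Put
$$\mathfrak v=\inf_{(f_j)}\ \max_j\ \max_{(x,y)\in R_j\setminus\alpha}\frac{Pf_{j+1}(y)-Pf_{j+1}(x)}{f_j(y)-f_j(x)},\tag{2}$$
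where each $f_j$ is strictly $R_j$-increasing. By telescoping, only covering pairs matter in the maximum.

Finally, a **slow mode with phase $\omega$**, where $|\omega|=1$, is a nonconstant function $f$ such that $Pf-\lambda_\star\omega f$ is constant. If $\lambda_\star=0$, we take $\omega=1$. A slow mode always exists.

**Theorem 1.** *A finite Markov chain is sharp if and only if it has a bottleneck that is $k$-monotone for some $k\ge1$. For every such bottleneck,*
$$\kappa_\star=\gamma_\star=1-\mathfrak v.$$
*Moreover, suppose that $P$ is sharp and $f$ is a slow mode with phase $\omega$.*

1. *The phase $\omega$ is a root of unity, and $k$ can be taken to be its order.*
2. *If $P$ is strictly lazy, then $\omega=1$.*
3. *If $\omega=1$ and $f$ is real, the 1-monotone bottleneck can be chosen so that $f$ is strictly $R_0$-increasing.*

The layer $(\Delta,\Omega^2)$ is always a bottleneck. Salez's theorem is the "if" direction for this layer and $k=1$. Section 8 shows that neither periods nor proper layers can be omitted.

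### 1.3 Consequences

For simple chains the criterion is purely order-theoretic.

**Corollary 2 (converse of Salez's theorem).** *Let $P$ be simple.*

(a) *If $P$ is strictly lazy or has nonnegative real spectrum, then it is sharp if and only if it is monotone for some connected partial order.*

(b) *If $P$ has real spectrum, then it is sharp if and only if it is monotone or antimonotone for some connected partial order.*

(c) *Let $f$ be a real slow mode with phase $1$. Let $R^f$ be the largest relation $R\subseteq\{(x,y):f(x)\le f(y)\}$ with $R\to R$. Then $P$ is sharp if and only if $R^f\ne\Delta$, and in that case $R^f$ is a connected partial order.*

*Furthermore, Lebesgue-almost every stochastic matrix is simple and satisfies the equivalence in (b), whether or not its spectrum is real.*

Part (c) finds the hidden order. Start from $\{(x,y):f(x)\le f(y)\}$ and repeatedly delete a pair whose rows have no coupling supported on the current set. The result is $R^f$.

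Monotone chains also determine the optimal curvature of chains that are not sharp. A *coupling kernel* is a stochastic matrix $K$ on $\Omega^2$ that preserves $\Delta$ and whose row $(x,y)$ couples $P_x$ and $P_y$. Let $K^\circ$ be its restriction to $\Omega^2\setminus\Delta$, and write $\operatorname{spr}$ for spectral radius.

**Theorem 3.** *For every $P$,*
$$\kappa_\star(P)=\max_K\,(1-\operatorname{spr}K^\circ)=\max_{\widehat P}\gamma_\star(\widehat P).$$
*Here $\widehat P$ ranges over finite, possibly reducible, chains that are monotone for a connected partial order and have $P$ as a quotient.*

The first identity is a form of the known passage between couplings and metrics [5, 9]. It shows that Theorem 1 also characterizes the chains with a Markovian coupling whose worst-case coalescence rate is the spectral gap.

Our applications are in continuous time; Section 6 recalls the definitions.

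**Theorem 4.**

(a) **Mean-field dynamics.** *On $\{0,1\}^N$, let each $0$ flip at rate $a_m>0$ and each $1$ at rate $b_m>0$, where $m$ is the current number of ones. This chain is sharp for all choices of the rates.*

(b) **Lamplighters.** *Let a walker follow an irreducible reversible generator on a finite set. Each site carries a bit, and the bit under the walker is resampled uniformly at rate $a>0$. The joint chain of walker and bits is sharp.*

(c) **Graphs.** *Let $\Gamma$ be a finite connected graph with at least two vertices. All generators whose jump rates are positive exactly on the edges of $\Gamma$, in both directions, are sharp if and only if $\Gamma$ is a path or a star.*

(d) **Groups.** *Let $S\not\ni e$ generate a finite group $G$, and let $x$ jump to $xs$ at rate $w_s>0$ for $s\in S$. Assume that distinct subsets of $S$ have distinct total rates. Suppose that the walk is sharp. Then $-\gamma_\star$ is an eigenvalue. On each irreducible subrepresentation of its real eigenspace, some $st^{-1}$ with $s,t\in S\cup\{e\}$ acts as a reflection in a hyperplane. In particular, $G$ has a subgroup of index two.*

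## 2. Preliminaries

Two couplings can be glued along a common marginal. Hence $R\to S$ and $R'\to S'$ imply $R\circ R'\to S\circ S'$. The arrow also respects unions and inverses, so
$$R\to S\quad\Longrightarrow\quad\langle R\rangle\to\langle S\rangle.\tag{3}$$
Gluing also shows that if $d$ is a pseudometric on each $\beta$-class, then so is $T_\beta d$.

Let $\lambda(\alpha,\beta)$ be the spectral radius of $P$ on $F_\alpha/F_\beta$.

**Lemma 5.**

(a) *For every layer, $\lambda(\alpha,\beta)\le\lambda_\star$ and $\lambda(\alpha,\beta)\le r(\alpha,\beta)$.*

(b) *For lumpings $\alpha\subseteq\beta\subseteq\eta$, we have $r(\alpha,\eta)\le\max\{r(\alpha,\beta),r(\beta,\eta)\}$.*

(c) *Suppose that $c:\Omega^2\to[0,\infty)$ vanishes on $\Delta$ and $Tc\le\theta c$, with $\theta\ge0$. Let $\bar c$ be the shortest-path pseudometric for the edge lengths $\min\{c(x,y),c(y,x)\}$. Then $T\bar c\le\theta\bar c$.*

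(d) *For every lumping $\beta$, we have $r(\beta,\Omega^2)\le r_\star$.*

*Proof.* (a) The space $F_\alpha/F_\beta$ is an invariant subquotient of the functions modulo constants, which gives the first bound. If $d$ is a metric on the layer, then
$$\|f\|=\max_{(x,y)\in\beta\setminus\alpha}\frac{|f(y)-f(x)|}{d(x,y)}$$
is a norm on $F_\alpha/F_\beta$. The inequality $T_\beta d\le\theta d$ implies $\|Pf\|\le\theta\|f\|$, which gives the second.

(b) We may assume that both inclusions are strict. Take $\theta'>\theta>\max\{r(\alpha,\beta),r(\beta,\eta)\}$. Choose metrics $d,d'$ on the two layers with $T_\beta d\le\theta d$ and $T_\eta d'\le\theta d'$.

Put $D=d$ on $\beta$ and $D=Md'$ on $\eta\setminus\beta$. For large $M$, all distances between distinct $\beta$-classes exceed $\max d$, so $D$ is a metric on $(\alpha,\eta)$. On $\beta$, we have $T_\eta D\le T_\beta d\le\theta D$. On $\eta\setminus\beta$, for large $M$,
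$$T_\eta D\le\theta Md'+\max d\le\theta'D.$$

(c) This is the path coupling argument [10]. The pseudometric $T\bar c$ satisfies $T\bar c\le Tc\le\theta c$. Sum this bound along a shortest path.

(d) Let $\beta\ne\Omega^2$, and let $\rho$ be a metric with $T\rho\le\theta\rho$. Since $\beta\to\beta$, the function $c=\rho\,\mathbf 1_{\Omega^2\setminus\beta}$ satisfies $Tc\le\theta c$. The pseudometric $\bar c$ vanishes exactly on $\beta$. Apply (c). ∎

## 3. Sufficiency in Theorem 1

The next proposition adapts Salez's resolvent and path-metric arguments to layers and periodic orders.

**Proposition 6.** *A $k$-monotone layer satisfies $\lambda(\alpha,\beta)=r(\alpha,\beta)=\mathfrak v$.*

*Proof.* By Lemma 5(a), it suffices to prove $r(\alpha,\beta)\le\mathfrak v\le\lambda(\alpha,\beta)$.

Take an admissible family $(f_j)$, and let $\theta\ge0$ be its maximum in (2). For each $j$ and each $(x,y)\in R_j$, draw an undirected edge of length $f_j(y)-f_j(x)$. The components are the $\beta$-classes, and the edges of length zero are the pairs in $\alpha$. So the shortest-path distance $d$ is a metric on the layer.

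For $(x,y)\in R_j$, a coupling supported on $R_{j+1}$ gives
$$T_\beta d(x,y)\le\mathbb E[f_{j+1}(Y)-f_{j+1}(X)]\le\theta\,(f_j(y)-f_j(x)).$$
Summing along shortest paths yields $T_\beta d\le\theta d$. Thus $r(\alpha,\beta)\le\mathfrak v$.

Now let $\theta>\lambda(\alpha,\beta)$. The function $g_j(y)=|\{x:(x,y)\in R_j\}|$ is strictly $R_j$-increasing. The series
$$f_j=\sum_{n\ge0}\theta^{-n}P^ng_{j+n}$$
converges in $F_\alpha/F_\beta$, and we choose a real representative of its sum. Increments across pairs in $\beta$ do not depend on this choice.

Every term of the series is nondecreasing along $R_j$, so $f_j$ is strictly $R_j$-increasing. Moreover, $Pf_{j+1}=\theta(f_j-g_j)$ modulo $F_\beta$. Hence every ratio in (2) is at most $\theta$. ∎

If the layer is also a bottleneck, Lemma 5(a) and (b) give
$$r_\star\le r(\alpha,\beta)=\mathfrak v=\lambda(\alpha,\beta)\le\lambda_\star\le r_\star.$$
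This proves sufficiency and the variational formula.

## 4. Necessity in Theorem 1

A sequence of nearly optimal metrics may degenerate. We cannot deal with this by decomposing along arbitrary lumpings, because Lemma 5(b) can be strict. For example, the antipodal lumping $\beta$ of lazy simple random walk on a hexagon has $r(\Delta,\beta)=1>r_\star$. Instead, we let the degenerating metrics select the lumpings.

**Lemma 7.** *There are lumpings $\Delta=\alpha_0\subsetneq\dots\subsetneq\alpha_m=\Omega^2$, metrics $d_i$ on the layers $(\alpha_{i-1},\alpha_i)$, and a coupling kernel $K$ that preserves each $\alpha_i$ and satisfies*
$$Kd_i\le r_\star d_i\quad\text{on }\alpha_i.$$
*If a group $G$ of permutations preserves $P$, the $\alpha_i$ can be chosen $G$-invariant.*

*Proof.* Choose metrics $\rho_n$ with $T\rho_n\le\theta_n\rho_n$ and $\theta_n\to r_\star$. The function $c_n(x,y)=\min_{g\in G}\rho_n(gx,gy)$ satisfies $Tc_n\le\theta_nc_n$. By Lemma 5(c), we may replace $\rho_n$ by $\bar c_n$ and assume that it is $G$-invariant.

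Let $K_n$ consist of optimal couplings for $\rho_n$. Pass to a subsequence along which $K_n\to K$ and, for all off-diagonal pairs $p,q$, the ratio $\rho_n(p)/\rho_n(q)$ converges in $[0,\infty]$.

Say that $p$ and $q$ have the same scale if this limit is positive and finite. The scales partition $\Omega^2\setminus\Delta$. List them from smallest to largest as $E_1,\dots,E_m$. Choose $p_i\in E_i$ and put
$$\alpha_i=\Delta\cup E_1\cup\dots\cup E_i,\qquad d_i=\lim_n\frac{\rho_n}{\rho_n(p_i)}.$$
The function $d_i$ is symmetric and $G$-invariant, and it satisfies the triangle inequality. It is finite exactly on $\alpha_i$ and zero exactly on $\alpha_{i-1}$. In particular, $\alpha_i$ is a $G$-invariant equivalence relation.

Divide $K_n\rho_n\le\theta_n\rho_n$ by $\rho_n(p_i)$ and take lower limits. With the convention $0\cdot\infty=0$, this gives $Kd_i\le r_\star d_i<\infty$ on $\alpha_i$. Hence $K$ preserves $\alpha_i$, which is therefore a lumping. ∎

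Now suppose that $P$ is sharp, so that $r:=r_\star=\lambda_\star$. Let $f$ be a slow mode with phase $\omega$. The argument below is modelled on the equality case of Wielandt's comparison lemma [11]. Its orders are of the kind that define transport rays in $L^1$ optimal transport.

**Step 1: the orders.** Let $i$ be the least index with $f\notin F_{\alpha_i}$, and put $\alpha=\alpha_{i-1}$. Let $d$ be the positive multiple of $d_i$ for which
$$|f(y)-f(x)|\le d(x,y)\quad\text{on }\alpha_i,$$
with equality at some pair outside $\alpha$. For $|z|=1$, define
$$S_z=\{(x,y)\in\alpha_i:\ f(y)-f(x)=z\,d(x,y)\}.$$
If $(x,y)$ and $(y,u)$ lie in $S_z$, then
$$d(x,y)+d(y,u)=|f(u)-f(x)|\le d(x,u)\le d(x,y)+d(y,u),$$
so $(x,u)\in S_z$. Thus $S_z$ is a preorder, and clearly $S_z\cap S_z^{-1}=\alpha$.

The sets $S_z\setminus\alpha$ are pairwise disjoint. At least one of them, say $S_{z_0}\setminus\alpha$, is nonempty. If $f$ is real, we can and do take $z_0=1$.

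**Step 2: the coupling rotates the orders.** Let $(x,y)\in S_z$ and $(X,Y)\sim K((x,y),\cdot)$. Then
$$\begin{aligned}
r\,d(x,y)&=\mathbb E\operatorname{Re}\big[\overline{\omega z}\,(f(Y)-f(X))\big]\\
&\le\mathbb E|f(Y)-f(X)|\le\mathbb E\,d(X,Y)\le r\,d(x,y).
\end{aligned}$$
Equality holds throughout, so
$$(X,Y)\in S_{\omega z}\ \text{almost surely},\qquad \mathbb E\,d(X,Y)=r\,d(x,y).\tag{4}$$
In particular, $S_z\to S_{\omega z}$.

**Step 3: the phase.** If $r=0$, then $\omega=1$ by convention. If $r>0$, then (4) shows inductively that $S_{\omega^jz_0}\setminus\alpha$ is nonempty for every $j\ge0$. Only finitely many of the disjoint sets $S_z\setminus\alpha$ can be nonempty. So $\omega$ has finite order $k$.

If $P$ is strictly lazy, every coupling of $P_x,P_y$ gives positive mass to $(x,y)$. A pair in $S_{z_0}\setminus\alpha$ then also lies in $S_{\omega z_0}$, which forces $\omega=1$.

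**Step 4: the bottleneck.** Put $R_j=S_{\omega^jz_0}$ and $\beta=\langle\bigcup_jR_j\rangle$. By (3), $\beta$ is a lumping, so $(\alpha,\beta)$ is a $k$-monotone layer. Since $f\in F_\alpha\setminus F_\beta$,
$$r(\alpha,\beta)\ge\lambda(\alpha,\beta)\ge r.$$
Lemmas 7 and 5(b) give $r(\Delta,\alpha)\le r$, and Lemma 5(d) gives $r(\beta,\Omega^2)\le r$. So the layer is a bottleneck.

If $f$ is real, then $R_0=S_1$, for which $f$ is strictly increasing by definition. This completes the proof of Theorem 1. ∎

## 5. Proofs of Corollary 2 and Theorem 3

*Proof of Corollary 2.* The only layer of a simple chain is $(\Delta,\Omega^2)$. Under the hypotheses of (a), a sharp chain has a slow mode with phase $1$, so Theorem 1 gives (a).

For (b), antimonotonicity for a connected order $R$ gives 2-monotonicity with the orders $R,R^{-1}$, hence sharpness. Conversely, a sharp chain with real spectrum has a real slow mode with phase $\pm1$. Since $S_{-1}=S_1^{-1}$, Section 4 shows that $P$ is monotone or antimonotone for the connected partial order $S_1$.

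For (c), sharpness implies $R^f\ne\Delta$ by item 3 of Theorem 1. Conversely, $R=R^f$ is a preorder by gluing and maximality. If $(x,y)\in R\cap R^{-1}$, then $P_x$ and $P_y$ agree on all up-sets. Each class of $R\cap R^{-1}$ is a difference of nested up-sets, so $R\cap R^{-1}$ is a lumping. As $f$ is nonconstant, this lumping is $\Delta$. If $R\ne\Delta$, the lumping $\langle R\rangle$ is $\Omega^2$. Thus $P$ is monotone for a connected partial order, and so is sharp.

For the last assertion, each nontrivial lumping imposes a nontrivial linear equation on $P$. Hence almost every $P$ is simple. For each $k$, the discriminant of the characteristic polynomial of $P^k$ is a polynomial in $P$. It is nonzero at a triangular stochastic matrix with distinct positive diagonal entries. So, almost everywhere, no power of $P$ has a repeated eigenvalue.

A nonreal phase of order $k$ would give distinct eigenvalues $\lambda_\star\omega$ and $\lambda_\star\bar\omega$ with equal $k$-th powers. Outside a null set, sharp chains therefore have only the phases $\pm1$, and the proof of (b) applies. ∎

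*Proof of Theorem 3.* Let $K$ be a coupling kernel and $\theta>\operatorname{spr}K^\circ$. Put $c=\sum_{n\ge0}\theta^{-n}(K^\circ)^n\mathbf1$ off $\Delta$, and $c=0$ on $\Delta$. Then $Tc\le Kc\le\theta c$. Since $\bar c$ is a metric, Lemma 5(c) gives $r_\star\le\theta$.

Now take $K$ from Lemma 7. The matrix $K^\circ$ is block triangular with respect to $E_1,\dots,E_m$. Its $i$-th diagonal block $B_i$ satisfies $B_id_i\le r_\star d_i$, with $d_i>0$ on $E_i$. Thus $\operatorname{spr}K^\circ\le r_\star$, which proves the first identity.

For every admissible $\widehat P$, Theorem 1 and Lemma 5(d) give $\gamma_\star(\widehat P)=\kappa_\star(\widehat P)\le\kappa_\star(P)$.

The optimal $K$ attains this bound. Order $\Omega^2$ by $(x,x)\prec(x,y)$ and $(y,y)\prec(x,y)$ for $x\ne y$. This partial order is connected. If $(X,Y)$ is a step of $K$ from $(x,y)$, then $(X,X)$ and $(Y,Y)$ are steps from $(x,x)$ and $(y,y)$. So $K$ is monotone. Its first coordinate is the chain $P$, and block triangularity gives $\lambda_\star(K)=\max\{\lambda_\star(P),\operatorname{spr}K^\circ\}=r_\star$. ∎

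A limit of coupling kernels is a coupling kernel for the limiting chain, and spectral radii are continuous. Hence $\kappa_\star$ is upper semicontinuous in $P$. Since $\gamma_\star$ is continuous, **the set of sharp chains is closed**.

## 6. Continuous time

For a generator $L$, let $\gamma_\star(L)$ be the least real part of an eigenvalue of $-L$ on functions modulo constants. The curvature for $\rho$ is the largest $\kappa$ such that $e^{tL}$ contracts $W_\rho$ by the factor $e^{-\kappa t}$ for all $t\ge0$. Its supremum over metrics is $\kappa_\star(L)$. The generator is monotone if every $e^{tL}$ is.

**Lemma 8.** *Choose $h>0$ such that $P=I+hL$ is strictly lazy. Then $\kappa_\star(P)=h\kappa_\star(L)$, and $L$ is sharp if and only if $P$ is. In that case $-\gamma_\star(L)$ is an eigenvalue of $L$. Moreover, $L$ and $P$ are monotone for the same partial orders.*

*Proof.* Fix a metric $\rho$, states $x\ne y$, and $0<t\le h$. The couplings of rows $x,y$ of $I+tL$ are exactly the measures $\delta_{(x,y)}+tM$, where the signed measure $M$ has marginals $L(x,\cdot),L(y,\cdot)$ and is nonnegative off $(x,y)$. Indeed, the mass at $(x,y)$ is automatically at least $1+tL(x,x)+tL(y,y)>0$.

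So the curvature of $I+tL$ is $t\kappa$ for some $\kappa$ independent of $t$. By Kantorovich duality, $\|I+tL\|=1-t\kappa$ in the Lipschitz operator norm. Therefore
$$\|e^{tL}\|=e^{-t/h}\|e^{tP/h}\|\le e^{-\kappa t}\quad(t\ge0),\qquad \|e^{tL}\|=1-\kappa t+O(t^2).$$
Thus $\kappa$ is the curvature of $L$ for $\rho$. It follows that
$$h\kappa_\star(L)=\kappa_\star(P)\le\gamma_\star(P)\le h\gamma_\star(L).$$
If $L$ is sharp, then so is $P$. If $P$ is sharp, Theorem 1 provides a slow mode with phase $1$. Then $-\gamma_\star(P)/h$ is an eigenvalue of $L$ modulo constants, so the last inequality is an equality.

If $P$ is monotone, so is $e^{-t/h}e^{tP/h}$. Conversely, let $L$ be monotone, let $x\preceq y$, and let $A$ be an up-set. If $\mathbf1_A(x)=\mathbf1_A(y)$, differentiating at $t=0$ gives $P(x,A)\le P(y,A)$. Otherwise, $P(x,A)<1/2<P(y,A)$. ∎

In particular, **a generator without nontrivial lumpings is sharp if and only if it is monotone for some connected partial order.** For a generator $L$, we henceforth work with $P=I+hL$ as in Lemma 8.

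## 7. Proof of Theorem 4

### (a) Mean-field dynamics

The case $N=1$ is a monotone two-state chain, so let $N\ge2$. Let $\beta$ identify configurations with the same number of ones. This is a lumping. Its quotient is a lazy birth-and-death chain, so $(\beta,\Omega^2)$ is 1-monotone.

Write $x^{ij}$ for $x$ with coordinates $i,j$ exchanged. Let $R$ be the reflexive transitive closure of the pairs $(x,x^{ij})$ with $i<j$, $x_i=1$ and $x_j=0$. Each such move increases $\sum_l l\,x_l$, so $R$ is a partial order. Clearly $\langle R\rangle=\beta$.

For a generating pair, take $X\sim P_x$ and $Y=X^{ij}$. By permutation invariance, this couples the two rows. At most one coordinate flips, so $(X_i,X_j)\ne(0,1)$, and hence $(X,Y)\in R$. Gluing gives $R\to R$.

Both $(\Delta,\beta)$ and $(\beta,\Omega^2)$ are therefore 1-monotone. The one with larger $r$ is a bottleneck. ∎

### (b) Lamplighters

Let $Q$ be the walker's generator and $\pi$ its reversible law. We may assume that there are at least two sites. Let $\beta$ identify states with the same walker position. Using the same moves and resamplings in both copies shows that $(\Delta,\beta)$ is 1-monotone for the coordinatewise order on the bits.

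Let $\theta_v\ge0$ be the smallest eigenvalue of $-Q+a\mathbf1_{\{v\}}$, with eigenfunction $\phi_v$. Put $\theta=\min_v\theta_v$. The function $(y,\sigma)\mapsto(\sigma_v-\tfrac12)\phi_v(y)$ lies outside $F_\beta$ and is an eigenfunction of $L$ with eigenvalue $-\theta_v$. Hence $r(\Delta,\beta)\ge1-h\theta$.

For the quotient $I+hQ$, use the coupling kernel $K$ whose off-diagonal rows are those of $I+h(Q\otimes I+I\otimes Q)$. The nonnegative matrix $K^\circ$ is self-adjoint for $\pi\otimes\pi$. If a real function $F$ vanishes on the diagonal, then $F(\cdot,v)$ and $F(v,\cdot)$ vanish at $v$. Applying the Rayleigh bound for $\theta_v$ to these sections gives
$$\langle F,K^\circ F\rangle\le(1-2h\theta)\|F\|^2.$$
By Theorem 3, $r(\beta,\Omega^2)\le1-2h\theta$. So $(\Delta,\beta)$ is a bottleneck. ∎

### (c) Graphs

Chains on paths are monotone. On a star with centre $c$, choose a leaf $\ell$ with the smallest rate to $c$, and declare only that $\ell\prec y$ for all $y\ne\ell$. Since $P(\ell,c)\le P(y,c)$, we can couple $P_\ell,P_y$ so that $Y=c$ whenever $X=c$. In all other cases $X=\ell\preceq Y$. So chains on stars are monotone too.

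Every other connected graph contains a cycle or a *fork*, the tree with edges $cu,cv,cw,wz$. We first construct a non-sharp generator on each.

On a cycle, take one-way rotation at rate $1$. Its nonzero eigenvalues with largest real part are nonreal, so it is not sharp by Lemma 8.

On the fork, set $L(u,c)=\varepsilon$ and $L(v,c)=2\varepsilon$, and give every other directed edge rate $1$. At $\varepsilon=0$, the eigenvalue $0$ is simple modulo constants, with eigenfunction $\mathbf1_v-\mathbf1_u$, and the other eigenvalues have negative real part. Hence, for small $\varepsilon>0$, the gap has a real eigenfunction $f$ with
$$f(u)<f(y)<f(v)\qquad\text{for all }y\in B:=\{c,w,z\}.$$

Suppose that this chain is sharp. Theorem 1 gives a preorder $R\ne\Delta$, written $\preceq$, such that $R\to R$ and $f$ is nondecreasing. If $x,y$ are comparable and $x'$ is a neighbour of $x$, then $x'$ is comparable, in the same direction, to $y$ or a neighbour of $y$. This rule excludes all pairs in turn.

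1. Let $y\in\{w,z\}$. If $c\preceq y$, moving $c$ to $v$ gives $v\preceq y'$ for some $y'\in B$, contradicting $f(v)>f(y')$. If $y\preceq c$, moving $c$ to $u$ gives a similar contradiction.
2. The states $w,z$ are incomparable: move $w$ to $c$ and use item 1.
3. Let $\ell\in\{u,v\}$. Moving $\ell$ to $c$ shows that $\ell,z$ are incomparable. Moving $w$ to $z$ then shows that $\ell,w$ are incomparable. Moving $c$ to $w$ then shows that $\ell,c$ are incomparable.
4. If $u,v$ were comparable, some coupling of $P_u,P_v$ would be supported on $\{(u,v),(c,c)\}$. This contradicts $P(u,c)\ne P(v,c)$.

Thus $R=\Delta$, a contradiction.

Finally, place one of these generators on a subgraph of $\Gamma$ with vertex set $A$. Let each vertex outside $A$ jump at a large rate $M$ to a neighbour closer to $A$. The only new eigenvalue is $-M$, so the gap is unchanged. Restricting metrics to the closed set $A$ shows that $\kappa_\star$ does not increase. So the extended chain is not sharp. Since sharp chains form a closed set, it remains non-sharp after a small rate is added to every directed edge of $\Gamma$. ∎

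### (d) Groups

The step law of $P$ gives distinct masses to distinct subsets of $S\cup\{e\}$, because the mass of $e$ exceeds $1/2$. If $x,y$ are equivalent for a lumping and $C$ is one of its classes, then the subsets $\{s:xs\in C\}$ and $\{s:ys\in C\}$ have equal mass, so they coincide. Hence every lumping is invariant under right multiplication by $G$.

Suppose that the walk is sharp. It is irreducible and aperiodic, so $\lambda_\star<1$. By Lemma 8, $\lambda_\star$ is an eigenvalue of $P$. Left translations act orthogonally on its real eigenspace. Let $V$ be an irreducible subrepresentation.

Apply Lemma 7 with left-invariant lumpings. Each $V\cap F_{\alpha_l}$ is then either $V$ or $0$. So all nonzero $f\in V$ select the same layer $(\alpha,\alpha_i)$ in Section 4. Consider the finitely many linear forms on $V$ given by
$$\phi\mapsto\frac{\phi(y)-\phi(x)}{d_i(x,y)},\qquad(x,y)\in\alpha_i\setminus\alpha.$$
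Choose a nonzero $f\in V$ at which distinct forms take distinct values, and run the construction of Section 4.

The pairs in $S_1\setminus\alpha$ are those whose form is maximal at $f$. They therefore all define the same nonzero form. Its kernel $H$ is a hyperplane of $V$, and $H\subseteq F_\beta$ for $\beta=\langle S_1\rangle$.

Choose $(x,y)\in S_1\setminus\alpha$ with $d(x,y)$ minimal. By (4) and $\lambda_\star<1$, one step of the coupling enters $\alpha$ with positive probability. Thus $(xs,yt)\in\alpha$ for some $s,t\in S\cup\{e\}$.

Put $g=xst^{-1}x^{-1}$. Right invariance gives $(gx,y)\in\alpha$. Hence $(x,gx)\in\beta$ and $f(gx)=f(y)\ne f(x)$. By right invariance again, $(u,gu)\in\beta$ for all $u\in G$. So $g$ fixes $H$ pointwise but does not fix $f$. Being orthogonal, it is a reflection, and so is its conjugate $st^{-1}$. The determinant on $V$ therefore maps $G$ onto $\{\pm1\}$. ∎

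## 8. Periods and proper layers are both needed

**Periods.** On $\mathbb Z/3$, let $P(x,x)=P(x,x+1)=1/2$. The nontrivial eigenvalues are $\frac12e^{\pm i\pi/3}$, and the discrete metric has curvature $1/2$. So this simple chain is sharp.

If it were monotone or antimonotone for a connected order, then $P^2$ would preserve the cone of increasing functions modulo constants. This cone is closed and pointed, with nonempty interior. The Perron–Frobenius theorem for cones would make $1/4$ an eigenvalue of $P^2$, which it is not. Thus periods above two are needed, and strict laziness cannot be weakened to laziness.

**Proper layers.** Let $Q$ move from $i$ to $i+1$ in $\mathbb Z/3$ at rate $q_i$, where $(q_0,q_1,q_2)=(1,1,2)$. Its nonzero eigenvalues are $-2\pm\sqrt{-1}$, so its gap is $2$.

For a metric $\rho$, write $\rho_i=\rho(i,i+1)$. In a coupling started from $(i,i+1)$, simultaneous jumps at rate $m$ add $m(\rho_i+\rho_{i+1}-\rho_{i+2})\ge0$ to the drift of the distance. So $m=0$ is optimal, and
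$$(T\rho)_i=\big(1-h(q_i+q_{i+1})\big)\rho_i+hq_{i+1}\rho_{i+2}.$$
The Perron eigenvalue of this nonnegative linear map is a lower bound for $r_\star$. Lemma 5(c), applied to its Perron vector, shows that it is also an upper bound. Multiplying the three eigenvector equations, we find that $\kappa_0=\kappa_\star(Q)$ satisfies
$$(2-\kappa_0)(3-\kappa_0)^2=2.$$
Thus $\kappa_0$ is an algebraic integer in $(1,2)$, and so it is irrational.

Let $L_s$ run $Q$ together with an independent fair bit resampled at rate $s>0$. Let $\beta$ be the lumping that forgets the bit. The layer $(\Delta,\beta)$ is 1-monotone, with
$$r(\Delta,\beta)\ge1-hs,\qquad r(\beta,\Omega^2)=1-h\kappa_0.$$
So $L_s$ is sharp for $s\le\kappa_0$. For $s>\kappa_0$, Lemma 5(d) gives $\kappa_\star(L_s)\le\kappa_0<\min\{s,2\}=\gamma_\star(L_s)$.

Suppose that the full layer $(\Delta,\Omega^2)$ were $k$-monotone at $s=\kappa_0$, with $h=1/10$. By (1), the conditions $R_j\to R_{j+1}$ are finitely many affine inequalities in $s$ with rational coefficients. Since they hold at an irrational point, they hold in a neighbourhood of it. Then $L_s$ would be sharp for some $s>\kappa_0$, a contradiction.

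Hence $I+L_{\kappa_0}/10$ is irreducible and sharp, although its full layer is not $k$-monotone for any $k$. In particular, no choice of partial order brings it within Salez's theorem. The chains with $s>\kappa_0$ have a monotone layer but are not sharp, so the bottleneck condition cannot be dropped either.
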